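\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The optimal cut condition for minimum degree $k$ and $k$-connectedness to arrive together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\in\mathbb N$ and $\epsilon>0$ be constants, and let $G$ be a $d$-regular graph on $n$ vertices, where $d$ is at least a large constant. We show that if every set of more than $d/2$ and at most $n/2$ vertices has at least $(\lceil k/2\rceil+1+\epsilon)d$ boundary edges, then the random graph process on $G$ typically becomes $k$-connected at the very step at which its minimum degree reaches $k$. More precisely, writing $n/d=n^\theta$, one may replace $\lceil k/2\rceil+1$ by $\max\{\lfloor\frac{k-1}{2}\rfloor+2\theta,\frac{k-1}{2}+\theta\}$, and by $\frac{k-1}{2}+\theta$ if $G$ has a mild global edge-expansion. We further show that both constants are optimal, for every $k$ and $\theta$. This strengthens a theorem of Diskin and Geisler, and answers their question on whether the logarithmic factor in their local expansion assumption can be removed.
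\end{abstract}

\section{Introduction and main results}
Let $G=(V,E)$ be a graph. Order $E$ uniformly at random, and let $G(i)$ be the spanning subgraph formed by the first $i$ edges. The sequence $G(0),G(1),\dots,G(|E|)$ is the \textit{random graph process} on $G$, and the \textit{hitting time} of an increasing property is the least $i$ for which $G(i)$ has it (or $\infty$, if there is none). For a constant $k\in\mathbb N$, we write $\tau_k$ for the hitting time of minimum degree at least $k$, and $\tau_{kc}$ for that of $k$-connectedness. Clearly $\tau_k\le\tau_{kc}$.

In this paper, we determine how large the edge cuts of a regular graph must be in order to force $\tau_k=\tau_{kc}$ with high probability (\whp). We first review what is known.

Typical equality of the two hitting times was proved for the complete graph by Bollob\'as and Thomason~\cite{BT85}, and for the hypercube by Bollob\'as~\cite{B90} and by Bollob\'as, Kohayakawa, and {\L}uczak~\cite{BKL95}. For host graphs sampled from a graphon and $k=1$, see the recent work~\cite{GKP26}. Gupta, Lee, and Li~\cite{GLL21} proved that in a $d$-regular $d$-edge-connected graph with $d=\omega(\sqrt n)$, the thresholds for connectivity and for minimum degree one agree asymptotically. The closest result to ours is due to Diskin and Geisler~\cite{DG24}, who confirmed a conjecture of Joos~\cite{J15}. They proved that \whp{} $\tau_k=\tau_{kc}$ in every $d$-regular $n$-vertex graph with $\omega(1)=d\le n^{1-\Omega(1)}$ which has the following two properties. Here $\partial U$ is the set of edges leaving $U$, the constant $c>0$ is arbitrary, $\epsilon$ is small, and $C_0=C_0(c,k)$ is large.
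\begin{enumerate}[(P\arabic*)]
\item $|\partial U|\ge c|U|$ whenever $|U|\le n/2$. \label{p:global}
\item $|\partial U|\ge(1-\epsilon)d|U|$ whenever $|U|\le C_0d\log n$. \label{p:local}
\end{enumerate}
They showed that it is not enough to assume \ref{p:local} for sets of order up to $\epsilon d/3$, and asked whether the factor $\log n$ is needed. Very recently, Hartarsky, Severo, and Teixeira~\cite{HST26} bounded the probability that two given vertices are disconnected, under a summability condition on the isoperimetric profile. As they note, this recovers the sharp threshold for connectivity in many regular graphs.

All asymptotics below are as $n\to\infty$, and $d$ may depend on $n$. For a $d$-regular graph $G$ on $n$ vertices, set
\[
\lambda(G)=\min\{|\partial U|: d/2<|U|\le n/2\}\qquad\text{and}\qquad \theta=\frac{\log(n/d)}{\log n}\in(0,1],
\]
where $\min\varnothing=\infty$. Our first main result replaces both \ref{p:global} and \ref{p:local} by a lower bound of order $d$ on $\lambda(G)$.

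\begin{theorem}\label{th:general}
For every $k\in\mathbb N$ and $\epsilon>0$ there is $d_0$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge d_0$ and
\[
\lambda(G)\ge\left(\max\left\{\left\lfloor\frac{k-1}{2}\right\rfloor+2\theta,\ \frac{k-1}{2}+\theta\right\}+\epsilon\right)d .
\]
Then \whp{} $\tau_k=\tau_{kc}$. In particular, $\lambda(G)\ge(\lceil k/2\rceil+1+\epsilon)d$ always suffices.
\end{theorem}

Let us comment on the statement. Properties \ref{p:global} and \ref{p:local} give $\lambda(G)=\omega(d)$, so Theorem~\ref{th:general} contains the theorem of~\cite{DG24}. It allows any degree from a large constant up to $n-1$, and it asks for no expansion: a bisection of $G$ may have just $O(d)$ edges. It also answers the question above. Indeed, if \ref{p:global} holds, and \ref{p:local} holds only for $|U|\le (k+2)d/c$, then $\lambda(G)\ge(k+2)d$ for large $d$. Finally, for $d$-edge-connected graphs with $d\ge n^{1/2+\epsilon}$, it upgrades the threshold result of~\cite{GLL21} to a hitting time result.

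If we keep \ref{p:global}, then the first term in the maximum can be dropped.

\begin{theorem}\label{th:expander}
For every $k\in\mathbb N$ and $\epsilon,c>0$ there is $d_0$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge d_0$, which satisfies \ref{p:global} and $\lambda(G)\ge\left(\frac{k-1}{2}+\theta+\epsilon\right)d$. Then \whp{} $\tau_k=\tau_{kc}$.
\end{theorem}

Our last result shows that the constants in both theorems are best possible.

\begin{theorem}\label{th:tight}
For every $k\in\mathbb N$ and $\epsilon,a>0$ there are $d_0$ and $c>0$ such that the following holds. Let $d\ge d_0$ be divisible by $4$, and let $m\to\infty$ with $m\ge d^a$. Then there are $d$-regular graphs $G_1$ and $G_2$, each on $\Theta(md)$ vertices, such that
\[
\lambda(G_1)\ge\left(\left\lfloor\frac{k-1}{2}\right\rfloor+2\theta-\epsilon\right)d,\qquad \lambda(G_2)\ge\left(\frac{k-1}{2}+\theta-\epsilon\right)d,
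\]
the graph $G_2$ satisfies \ref{p:global}, and in each of the two graphs \whp{} $\tau_k<\tau_{kc}$.
\end{theorem}

Thus, when $d=n^{o(1)}$, the optimal constants for $k=1,2,3,4,\dots$ are $2,2,3,3,\dots$. For instance, the cut condition which guarantees the result for connectivity already guarantees it for $2$-connectedness. This dependence on the parity of $k$ is the main difficulty. Theorem~\ref{th:expander}, and Theorem~\ref{th:general} with the constant $\frac{k-1}{2}+2\theta$, follow from counting cuts by a random contraction, as in~\cite{KS96,GNT20,HST26}. For even $k$, however, the expected number of failing cuts can be polynomially large although \whp{} no cut fails. We overcome this with a structural result on cuts of nearly minimum size (Lemmas~\ref{l:links} and~\ref{l:few}).

Section~\ref{s:prelim} contains notation and some auxiliary lemmas. We prove Theorems~\ref{th:general} and~\ref{th:expander} in Section~\ref{s:sufficient}, and Theorem~\ref{th:tight} in Section~\ref{s:tight}. We conclude in Section~\ref{s:discussion} with some open problems.

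\section{Preliminaries}\label{s:prelim}
Logarithms are natural unless a base is shown. A quantity is \textit{polylogarithmic} if it is at most $(\log n)^{O(1)}$. We write $G_p$ for the random subgraph of $G$ which keeps each edge independently with probability $p$.

A \textit{cut} of a connected multigraph $H$ is an edge set $C=\partial_HS$ with $\varnothing\ne S\subsetneq V(H)$. Its \textit{sides} are $S$ and $V(H)\setminus S$, and it is a \textit{bond} if both sides induce connected subgraphs. The symmetric difference of two distinct cuts is again a cut. The \textit{trace} of $C$ on an edge set $F$ is $C\cap F$. When we contract vertex sets, we delete loops and keep parallel edges, so a cut of the contracted graph is also a cut of the original one.

We will use three known results.

\begin{lemma}[{\cite[Lemma 2]{BFM98}}]\label{l:trees}
In a $d$-regular graph, each vertex lies in at most $(ed)^{t-1}$ trees on $t$ vertices.
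\end{lemma}

\begin{lemma}[Karger~\cite{K99}]\label{l:sampling}
Let $\eta\in(0,1)$ and $\rho\in(0,1]$. Let $G$ be an $n$-vertex graph in which every cut $C$ satisfies $\rho|C|\ge 9\eta^{-2}\log n$. Then, with probability $1-O(1/n)$, every cut $C$ has between $(1-\eta)\rho|C|$ and $(1+\eta)\rho|C|$ edges in $G_\rho$.
\end{lemma}

\begin{lemma}[Nash-Williams~\cite{NW61}, Tutte~\cite{T61}]\label{l:packing}
Every $2h$-edge-connected multigraph contains $h$ edge-disjoint spanning trees.
\end{lemma}

The idea of counting cuts through a tree packing, which we use next, is due to Karger~\cite{K00}.

\begin{lemma}\label{l:count}
Let $H$ be a $2h$-edge-connected multigraph on $N$ vertices, where $h\in\mathbb N$. Then $H$ has at most $hN^{\ell/h}$ cuts of size at most $\ell$. These cuts have at most $h(4|F|)^{\ell/h}$ distinct traces on any non-empty $F\subseteq E(H)$.
\end{lemma}
\begin{proof}
Fix $h$ edge-disjoint spanning trees. A cut $C$ of size at most $\ell$ contains at most $\ell/h$ edges of one of these trees, and $C$ is the symmetric difference of the fundamental cuts of those edges. This gives the first bound.

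For the second, let $W$ be the set of endpoints of $F$. The minimal subtree containing $W$ is a union of at most $2|W|-3<4|F|$ paths whose inner vertices have degree two in this subtree and lie outside $W$. The fundamental cuts of the edges of one such path all have the same trace on $F$, and those of the edges outside the subtree have empty trace. So, for each of the $h$ trees, the fundamental cuts have at most $4|F|$ traces, counting the empty one.
\end{proof}

\section{Proof of Theorems \ref{th:general} and \ref{th:expander}}\label{s:sufficient}
We prove the two theorems together, and may assume that $\epsilon\le1/2$ and $c\le1$. Set
\[
r=k-1,\qquad j=\lfloor r/2\rfloor,\qquad \eta=\frac{\epsilon}{100k}.
\]
Let $\alpha=\max\{j+2\theta,r/2+\theta\}$ in the setting of Theorem~\ref{th:general}, and $\alpha=r/2+\theta$ in the setting of Theorem~\ref{th:expander}. In both cases $\lambda(G)\ge(\alpha+\epsilon)d$ and $\alpha+\epsilon\le3k$. All implicit constants depend only on $k$, $\epsilon$ and $c$, and $d_0$ is chosen after all other constants. Define $p<p_+$ by
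\[
(1-p)^d=n^{-(1-\eta)}\qquad\text{and}\qquad(1-p_+)^d=n^{-(1+\eta)},
\]
so that $dp\le\log n$ and $dp_+\le2\log n$. Both theorems will follow from the next proposition.

\begin{proposition}\label{prop:main}
\textbf{Whp}, for every $K\subseteq V$ with $|K|\le r$, the graph $G_p-K$ has at most one component with more than one vertex.
\end{proposition}

Give the edges independent uniform labels in $[0,1]$. Sorting the edges by their labels gives the random graph process, and the edges with label at most $p$ (respectively, $p_+$) form $G_p$ (respectively, $G_{p_+}$). The following lemma uses only that $G$ is $d$-regular with $d\ge d_0$.

\begin{lemma}\label{l:degrees}
\textbf{Whp}, $G_p$ has an isolated vertex, $G_{p_+}$ has minimum degree at least $k$, and no edge of $G_{p_+}$ joins two vertices whose degrees in $G_p$ are at most $r$.
\end{lemma}
\begin{proof}
The number $X$ of isolated vertices in $G_p$ satisfies $\EE X=n^\eta$ and
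\[
\mathrm{Var}\,X\le\EE X+ndp(1-p)^{2d-1}=\EE X+\frac{dp}{n(1-p)}(\EE X)^2=o\big((\EE X)^2\big),
\]
since $1-p\ge n^{-1/d}$. So \whp{} $X>0$ by Chebyshev's inequality. The expected number of vertices of degree at most $r$ in $G_{p_+}$ is at most $nk(2\log n)^rn^{-(1+\eta)(1-r/d)}=o(1)$. Finally,
$\PP(Bin(d-1,p)\le r)\le k(\log n)^r(1-p)^{d-k}\le n^{-0.9}$,
so the expected number of edges violating the last assertion is at most $ndp_+n^{-1.8}=o(1)$.
\end{proof}

Suppose that the conclusions of Proposition~\ref{prop:main} and Lemma~\ref{l:degrees} hold. Then $G_p\subseteq G(\tau_k)\subseteq G_{p_+}$. Let $|K|\le r$, and let $v$ be isolated in $G_p-K$, so that $v$ has degree at most $r$ in $G_p$. In $G(\tau_k)$, the vertex $v$ has a neighbour $u\notin K$. This neighbour has degree greater than $r$ in $G_p$, and hence lies in the unique non-trivial component of $G_p-K$. Thus $G(\tau_k)-K$ is connected for every such $K$, that is, $\tau_k=\tau_{kc}$. It remains to prove the proposition.

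Let us outline the argument. Small components are excluded by counting trees. To exclude two large components, we first pass to a random subgraph whose degrees are $O(\log n)$. There, two large components give a bond whose surviving edges are covered by $K$. We then contract the graph randomly, in such a way that any given bond has a fair chance of being preserved. A union bound now proves Theorem~\ref{th:expander}, and deals with the long bonds in Theorem~\ref{th:general}. For the short bonds, we construct $n^{\theta+o(1)}$ edge sets called links, each at least about half as large as a minimum cut, such that every short cut almost contains one of them. The hypothesis ensures that a link cannot fail unless more than half of $K$ is spent on it. So all the links in a failing cut are near each other, and we show that only $n^{\theta+o(1)}$ cuts have this property.

We begin with the small components, following the gap lemma of~\cite{DG24}.

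\begin{lemma}\label{l:gap}
\textbf{Whp}, there is no $K\subseteq V$ with $|K|\le r$ such that $G_p-K$ has a component whose order lies in $[2,d/2]$.
\end{lemma}
\begin{proof}
Let $S$ be such a component, of order $s$, and let $K'\subseteq K$ be its neighbourhood in $G_p$. Then $G_p$ contains a tree spanning $S\cup K'$. It contains none of the edges of $G$ from $S$ to $V\setminus(S\cup K')$, and there are at least $s(d-s-r)$ of these. We choose the tree using Lemma~\ref{l:trees}, and then choose $S$ inside it. This bounds the probability in question by
\[
\sum_{2\le s\le d/2}kn(2e\log n)^{s+r}\,n^{-(1-\eta)s(d-s-r)/d}.
\]
The quantity $(1-\eta)s(d-s-r)/d$ is at least $0.9s$ for $s\le10$, and at least $0.4s$ for $s>10$. In both cases it is at least $1+s/10$, so the sum is $o(1)$.
\end{proof}

We now turn to the large components. Set
\[
T=\frac{9}{\epsilon\eta^2},\qquad D=\min\{d,T\log n\},\qquad \rho=\frac Dd,\qquad \Lambda=\left(\alpha+\frac\epsilon2\right)D,
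\]
and note that $\epsilon D/2\le\Lambda\le3kD$. Let $\Gamma=G_\rho$. A set $U$ with $|U|\le d/2$ has $|\partial_GU|\ge d|U|/2$, so every cut of $G$ has at least $\epsilon d$ edges. Call a cut \textit{large} if both its sides have more than $d/2$ vertices. By Lemma~\ref{l:sampling} (or trivially, if $\rho=1$), \whp{} $\Gamma$ has the following properties.
\begin{enumerate}[(G\arabic*)]
\item The maximum degree of $\Gamma$ is at most $(1+\eta)D$. \label{g:degree}
\item $|\partial_\Gamma U|\ge D|U|/3$ whenever $|U|\le d/2$. \label{g:small}
\item Every large cut of $\Gamma$ has at least $\Lambda$ edges. \label{g:large}
\item In the setting of Theorem~\ref{th:expander}, $|\partial_\Gamma U|\ge cD|U|/(2d)$ whenever $|U|\le n/2$. \label{g:expand}
\end{enumerate}
Fix such a graph $\Gamma$. We generate $G_p$ by declaring each edge of $\Gamma$ \textit{open} with probability $p/\rho$, and \textit{closed} otherwise. By Bernoulli's inequality $1-p/\rho\le(1-p)^{1/\rho}$, and so
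\begin{equation}\label{eq:closed}
\PP(\text{all edges of }F\text{ are closed})\le n^{-(1-\eta)|F|/D}\qquad\text{for every }F\subseteq E(\Gamma).
\end{equation}

Call a cut $C$ of $\Gamma$ \textit{bad} if there is a set $K$ of at most $r$ vertices, called a \textit{witness}, such that every open edge of $C$ has an endpoint in $K$, and each vertex of $K$ is incident with at most $(1+\eta)D/2$ edges of $C$.

\begin{lemma}\label{l:bond}
If $|K|\le r$ and $G_p-K$ has two components of order greater than $d/2$, then $\Gamma$ has a bad large bond.
\end{lemma}
\begin{proof}
Let $A_1$ and $A_2$ be the two components. Consider the sets $S\subseteq V$ which contain $A_1$, avoid $A_2$, and split no component of $G_p-K$. Choose one for which $C=\partial_\Gamma S$ is smallest. Every open edge of $C$ has an endpoint in $K$. We are free to move a vertex of $K$ to the other side, so at most half of its edges lie in $C$. By \ref{g:degree}, $K$ is a witness.

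If $\Gamma[S]$ had a component not containing $A_1$, we could move it to the other side. As $\Gamma$ is connected, this would decrease $|C|$. So $\Gamma[S]$ is connected, and by symmetry so is $\Gamma[V\setminus S]$.
\end{proof}

By Lemmas~\ref{l:gap} and~\ref{l:bond}, it suffices to show that \whp{} there is no bad large bond. For a cut $C$ with $|C|\ge\Lambda$ we always write $x=|C|/D$, so that $x\ge\alpha+\epsilon/2$. Our choice of $\eta$ gives
\begin{equation}\label{eq:slack}
\theta+r/2\le\alpha\le(1-2\eta)x.
\end{equation}
We may take a witness to consist of endpoints of edges of $C$. Thus, by \eqref{eq:closed},
\begin{equation}\label{eq:bad}
\PP(C\text{ is bad})\le(2|C|+1)^r\,n^{-(1-\eta)(x-(1+\eta)r/2)}\le n^{r/2-(1-\eta)x+o(x)}.
\end{equation}
Here and below, $o(x)$ denotes $x$ times a quantity which tends to zero uniformly in $x\ge\epsilon/2$. Since $D\le T\log n$, for every constant $\kappa>0$ we have
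\begin{equation}\label{eq:sum}
\sum_{\ell\ge\Lambda}n^{-\kappa\ell/D}\le\frac{n^{-\kappa\epsilon/2}}{1-e^{-\kappa/T}}=o(1).
\end{equation}

The next lemma is a variant of Karger's contraction algorithm~\cite{KS96}. Random contractions which shrink a simple graph to $O(n/d)$ vertices appear in~\cite{GNT20}. Counting bonds by contracting the smallest clusters first is the method of~\cite{HST26} and of the work credited there. We say that a cut \textit{respects} a partition of $V$ if each part lies within one of its sides.

\begin{lemma}\label{l:contract}
There is a constant $A$ such that the following holds. Let $t$ be a power of two, with $t\le d/2$ in the setting of Theorem~\ref{th:general}, and $t\le n/2$ in the setting of Theorem~\ref{th:expander}. Then there is a random partition $\Pi$ of $V$ into parts of order at least $t$, such that every bond $C$ of $\Gamma$ with at least $t$ vertices on each side respects $\Pi$ with probability at least $D^{-A|C|/D}$.
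\end{lemma}
\begin{proof}
Start with the partition into singletons, and perform one round for each $s=1,2,4,\dots,t/2$. In round $s$, every part $Y$ with $|Y|<2s$ independently picks a uniformly random edge of $\partial_\Gamma Y$, and we merge the parts along all the picked edges. By induction, all parts have order at least $s$ before round $s$, and at least $2s$ after it.

By \ref{g:small} and \ref{g:expand}, a part which picks in round $s$ has at least $b_s$ boundary edges, where $b_s=sD/3$ for $s\le d/4$, and $b_s=csD/(2d)$ for $s>d/4$. The second case occurs only in the setting of Theorem~\ref{th:expander}. The numbers $b_s$ form at most two geometric progressions of ratio two, each starting at $\Theta(D)$. Hence
\[
\sum_s\frac{\log b_s}{b_s-1}=O\left(\frac{\log D}{D}\right).
\]

Suppose that $C$ respects the partition before round $s$, and let $Y$ be a part which picks. Write $b=|\partial_\Gamma Y|$ and $a_Y=|C\cap\partial_\Gamma Y|$. Since $|Y|<t$, the set $Y$ is a proper subset of its side of $C$. That side is connected, so $a_Y\le b-1$. The function $a\mapsto\log(1-a/b)$ is concave on $[0,b-1]$, and $\frac{\log b}{b-1}$ is decreasing in $b$. So $Y$ picks an edge outside $C$ with probability
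\[
1-\frac{a_Y}{b}\ge\exp\left\{-a_Y\frac{\log b}{b-1}\right\}\ge\exp\left\{-a_Y\frac{\log b_s}{b_s-1}\right\}.
\]
In each round $\sum_Ya_Y\le2|C|$. Multiplying over all parts and rounds completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} in the setting of Theorem~\ref{th:expander}]
Consider the large bonds of size $\ell=xD$ whose smaller side has order in $[t,2t)$, where $t$ is a power of two with $d/4<t\le n/2$. If such a bond respects the partition $\Pi$ from Lemma~\ref{l:contract}, then its smaller side is a single part. So at most $n/t$ of these bonds respect $\Pi$. Taking expectations, there are at most $D^{Ax}n/t$ of them in total. Summing over $t$, the number of large bonds of size $\ell$ is at most $8D^{Ax}n/d=n^{\theta+o(x)}$.

By \eqref{eq:slack} and \eqref{eq:bad}, the probability that one of these bonds is bad is at most $n^{-\eta x+o(x)}$. By \ref{g:large} and \eqref{eq:sum}, \whp{} no large bond is bad.
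\end{proof}

For the rest of this section we work in the setting of Theorem~\ref{th:general}. Let $t$ be the power of two in $(d/4,d/2]$. Fix any partition of $V$ into parts of order at least $t$, and let $H$ be obtained from $\Gamma$ by contracting the parts. We refer to the vertices of $H$ as \textit{nodes}. There are $N\le4n^\theta$ nodes. By \ref{g:small} and \ref{g:large}, every cut of $H$ has at least $\min\{dD/12,\Lambda\}=\Lambda$ edges. Set
\[
L=7k/\epsilon\qquad\text{and}\qquad M=2L/\epsilon,
\]
so that $LD\le M\Lambda$. Since $\Lambda\le3kT\log n$, we can fix a constant $\gamma\in(0,\eta]$ so small that
\begin{equation}\label{eq:gamma}
\left(\frac{e(2M+1)}{2\gamma}\right)^{2\gamma\Lambda}\le n^\eta.
\end{equation}
As $d_0$ is large, we may assume that $\gamma\Lambda\ge4$.

We now construct the links. The proof finds an expander by taking a minimal set which violates a slowly growing density bound, as in~\cite{SS15}. It then counts well-connected sets by showing that a random experiment is not too unlikely to produce each of them, in the spirit of~\cite{NS23,EST25}.

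\begin{lemma}\label{l:links}
There is a family of subsets of $E(H)$, called \emph{links}, with the following properties.
\begin{enumerate}[(L\arabic*)]
\item Every link $P$ satisfies $(1/2-\gamma)\Lambda\le|P|\le(2M+1)\Lambda$. \label{L:size}
\item There are at most $N(\log n)^{O(1)}$ links, and each edge lies in at most $(\log n)^{O(1)}$ of them. \label{L:number}
\item For every cut $C$ of $H$ with $|C|\le2M\Lambda$, there is a link $P$ with $|P\setminus C|\le\gamma\Lambda$. \label{L:cover}
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le s\le n$, let
\[
g(s)=\left(\frac12-\gamma\right)\Lambda(s-1)+\gamma\Lambda\,\frac{s\log_2s}{\log_2n}.
\]
Then $g(1)=0$ and $g(s)\le\Lambda s/2$. Let $H_0=H$. As long as $H_i$ has at least two nodes, let $Q_i$ be an inclusion-minimal set of at least two nodes which spans at least $g(|Q_i|)$ edges of $H_i$, and obtain $H_{i+1}$ by contracting $Q_i$. Such a set exists: $H_i$ has minimum degree at least $\Lambda$, so its whole node set spans enough edges. Each edge of $H$ lies in exactly one of the graphs $H_i[Q_i]$, and $\sum_i|Q_i|\le2N$.

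Fix $i$, and write $Q=Q_i$ and $\partial_Q$ for the edge boundary in $H_i[Q]$. By minimality, a non-empty proper subset of $Q$ with $s$ nodes spans at most $g(s)$ edges. Hence, for $S\subseteq Q$ with $1\le|S|\le|Q|/2$,
\begin{equation}\label{eq:expand}
|\partial_QS|\ge g(|Q|)-g(|S|)-g(|Q|-|S|)\ge\left(\frac12-\gamma\right)\Lambda+\frac{\gamma\Lambda|S|}{\log_2n}.
\end{equation}
Set $\sigma=2M\gamma^{-1}\log_2n$ and $f=\lfloor\gamma\Lambda/4\rfloor\ge\gamma\Lambda/8$. Call $Y\subseteq Q$ \textit{robust} if it is a single node or $H_i[Y]$ is $2f$-edge-connected. The links arising from $Q$ are the sets $\partial_QY$, where $Y\subsetneq Q$ is robust, $|Y|\le\sigma$, and $|\partial_QY|\le(2M+1)\Lambda$. Property \ref{L:size} follows from \eqref{eq:expand}.

For \ref{L:number}, delete each edge of $H_i[Q]$ independently with probability $q=(2\sigma)^{-1/f}$. Let $Y$ be a set which defines a link. By Lemma~\ref{l:packing}, $H_i[Y]$ has $f$ edge-disjoint spanning trees, which we expose one at a time. If the edges kept so far divide $Y$ into $s$ components, then the next tree contains $s-1$ edges forming a spanning tree on these components. So exposing it multiplies the expectation of $s-1$ by at most $q$. Thus $Y$ remains connected with probability at least $1-\sigma q^f=1/2$, and it is a component of the remaining graph with probability at least
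\[
\frac12q^{(2M+1)\Lambda}\ge\frac1R,\qquad\text{where }R=2(2\sigma)^{8(2M+1)/\gamma}.
\]
For distinct sets $Y$ containing a given node, these events are disjoint. So each node of $Q$ lies in at most $R$ such sets. Altogether there are at most $2NR$ links, and each edge lies in at most $2R$ of them. As $R$ is polylogarithmic, \ref{L:number} follows.

For \ref{L:cover}, note that if $C$ is a cut of $H_i$ and $Q_i$ lies within one of its sides, then $C$ is a cut of $H_{i+1}$. The process ends with a single node, so for some $i$ the set $C$ is a cut of $H_i$ which splits $Q=Q_i$. Let $S$ be the smaller of the two pieces of $Q$. Then $\partial_QS\subseteq C$, and \eqref{eq:expand} gives $|S|\le\sigma$.

Starting from $S$, repeatedly split a piece which is not robust into two pieces with fewer than $2f$ edges between them. We end with some number $u$ of robust pieces, and at most $2f(u-1)$ edges between them. One of the pieces, $Y$ say, therefore sends at most $4f\le\gamma\Lambda$ edges to $S\setminus Y$. The set $P=\partial_QY$ satisfies $|P\setminus C|\le\gamma\Lambda$ and $|P|\le(2M+1)\Lambda$, so it is the required link.
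\end{proof}

We say that a cut $C$ \textit{uses} a link $P$ if $|P\setminus C|\le2\gamma\Lambda$. The next lemma shows that there are few short cuts whose links are all confined to one small region.

\begin{lemma}\label{l:few}
Let $F_0\subseteq E(H)$ be a non-empty set of polylogarithmic size. Let $\mathcal C(F_0)$ be the family of cuts $C$ of $H$ with $|C|\le M\Lambda$ such that every link used by $C$ is contained in $F_0$. Then $|\mathcal C(F_0)|$ is polylogarithmic.
\end{lemma}
\begin{proof}
We sort $\mathcal C(F_0)$ into nested non-empty classes. Each class comes with an edge set $F\supseteq F_0$ on which all its members have the same trace. The classes of level $0$ are given by the traces on $F_0$. Given a class $\mathcal D$ with edge set $F$, choose a representative $C'\in\mathcal D$, and let $F'$ be the union of $F$ and all the links which intersect $C'$. Divide $\mathcal D\setminus\{C'\}$ according to the traces on $F'$. This gives classes of the next level, with edge set $F'$.

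We claim that
\begin{equation}\label{eq:grow}
|C\cap F'|\ge|C\cap F|+\gamma\Lambda\qquad\text{for every }C\in\mathcal D\setminus\{C'\}.
\end{equation}
Indeed, $C\triangle C'$ is a cut of size at most $2M\Lambda$ which is disjoint from $F$. By \ref{L:cover}, there is a link $P$ with $|P\setminus(C\triangle C')|\le\gamma\Lambda$. Since $|P|>\gamma\Lambda$, this link is not contained in $F_0$, and so neither $C$ nor $C'$ uses it. From $|P\setminus C|>2\gamma\Lambda$ we obtain $|P\cap(C'\setminus C)|>\gamma\Lambda$, and hence $P\subseteq F'$. From $|P\setminus C'|>2\gamma\Lambda$ we obtain $|P\cap(C\setminus C')|>\gamma\Lambda$. These last edges lie in $C\cap F'$ but not in $F$, which proves \eqref{eq:grow}.

By \eqref{eq:grow}, no class has level greater than $M/\gamma$. By \ref{L:size} and \ref{L:number}, and since $\Lambda=O(\log n)$, the set $F'\setminus F$ always has polylogarithmic size. Hence all the edge sets that occur have polylogarithmic size. By Lemma~\ref{l:count} with $h=\lfloor\Lambda/2\rfloor\ge\Lambda/3$, each division produces at most $\Lambda(4|F'|)^{3M}$ classes, and likewise at level $0$. So the total number of classes is polylogarithmic. Every member of $\mathcal C(F_0)$ is the representative of some class, and the lemma follows.
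\end{proof}

\begin{lemma}\label{l:short}
The probability that $H$ has a bad cut of size at most $LD$ is at most $n^{-\eta\epsilon/3}$.
\end{lemma}
\begin{proof}
Say that a vertex of $\Gamma$ \textit{touches} a link if it is an endpoint of one of the link's edges. Let $\mathcal E$ be the event that there are a link $P$, a set $P'\subseteq P$ with $|P'|\le2\gamma\Lambda$, and a set $K'$ of at most $j$ vertices touching $P$, such that the edges of $P\setminus P'$ with no endpoint in $K'$ number at least $(\theta+\epsilon/8)D$ and are all closed. There are at most $n^{\theta+o(1)}$ choices for $P$ and $K'$. By \eqref{eq:gamma}, there are then at most $n^\eta$ choices for $P'$. So \eqref{eq:closed} gives
\[
\PP(\mathcal E)\le n^{\theta+\eta+o(1)-(1-\eta)(\theta+\epsilon/8)}\le n^{-\eta}.
\]

Suppose that $\mathcal E$ does not hold, and let $C$ be a bad cut of $H$ with $|C|\le LD$ and with witness $K$. We claim that every link $P$ used by $C$ is touched by at least $j+1$ vertices of $K$. Suppose not. Since $\alpha\ge j+2\theta$, the number of edges of $P\cap C$ with no endpoint in $K$ is then at least
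\[
\left(\frac12-3\gamma\right)\Lambda-\frac{j(1+\eta)D}{2}\ge\left(\theta+\frac\epsilon4-9k\gamma-\frac{j\eta}{2}\right)D\ge\left(\theta+\frac\epsilon8\right)D.
\]
All these edges are closed, so $\mathcal E$ holds with $P'=P\setminus C$, a contradiction.

Since $2(j+1)>r$, any two links used by $C$ are touched by a common vertex. By \ref{L:cover}, $C$ uses at least one link $P_0$. Let $F(P_0)$ be the union of all the links which are touched by some vertex touching $P_0$. Then $C\in\mathcal C(F(P_0))$. By \ref{g:degree}, \ref{L:size} and \ref{L:number}, the set $F(P_0)$ has polylogarithmic size. So, by Lemma~\ref{l:few}, $C$ belongs to the deterministic family $\bigcup_{P_0}\mathcal C(F(P_0))$, which has at most $n^{\theta+o(1)}$ members.

Each member has size between $\Lambda$ and $M\Lambda$. By \eqref{eq:slack} and \eqref{eq:bad}, it is bad with probability at most $n^{-\theta-\eta x+o(1)}\le n^{-\theta-\eta\epsilon/2+o(1)}$. The probability in the statement is therefore at most $n^{-\eta}+n^{-\eta\epsilon/2+o(1)}$.
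\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Proposition~\ref{prop:main} in the setting of Theorem~\ref{th:general}]
Let $\Pi$ be the random partition from Lemma~\ref{l:contract}, chosen independently of the open edges, and let $H$ be obtained from $\Gamma$ by contracting its parts.

First, let $\mathcal B$ be the event that some large bond of size at most $LD$ is bad. Given any set of open edges for which $\mathcal B$ holds, such a bond is a cut of $H$ with probability at least $D^{-AL}$. Lemma~\ref{l:short} holds for every outcome of $\Pi$, and so $\PP(\mathcal B)\le D^{AL}n^{-\eta\epsilon/3}=o(1)$.

Next, consider the large bonds of size $\ell=xD$ with $x>L$. Since $\alpha\ge2\theta$, we have $h=\lfloor\Lambda/2\rfloor\ge(\theta+\epsilon/5)D$. By Lemma~\ref{l:count}, for every outcome of $\Pi$ the number of cuts of $H$ of size $\ell$ is at most
\[
h\,(4n^\theta)^{x/(\theta+\epsilon/5)}\le n^{(1-\epsilon/6)x+o(x)}.
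\]
Each of our bonds is a cut of $H$ with probability at least $D^{-Ax}=n^{-o(x)}$, so there are at most $n^{(1-\epsilon/6)x+o(x)}$ of them. By \eqref{eq:bad}, the probability that one of them is bad is at most
\[
n^{r/2-(\epsilon/6-\eta)x+o(x)}\le n^{r/2-\epsilon x/7+o(x)}\le n^{-\epsilon x/14+o(x)},
\]
where the last step uses $x>7k/\epsilon$. By \eqref{eq:sum}, \whp{} no large bond of size greater than $LD$ is bad.
\end{proof}

\section{Proof of Theorem \ref{th:tight}}\label{s:tight}
Both graphs consist of cliques arranged along a sparse skeleton. The graph $G_1$ is modelled on the cycle, which is the least reliable multigraph of given order and edge-connectivity~\cite{LP72}. The graph $G_2$ has pendant cliques, like the construction in~\cite{DG24}.

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Let $J$ be a connected graph of maximum degree at most four. Let $0\le u\le k-1$ be an integer, and let $0\le b\le d$ be an even integer. For every $x\in V(J)$, take a clique $B_x$ on $d+1$ vertices, called a \textit{block}. Since $d$ is even, the edges of a block split into $d+1$ matchings of size $d/2$. For each edge $xy$ of $J$, reserve $u+1$ of these matchings in $B_x$ and $u+1$ in $B_y$, never reserving a matching twice. Pair them up, and do the following.
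\begin{itemize}
\item For each of the first $u$ pairs, delete $d/4$ edges from each of the two matchings, and join their $d$ endpoints to a new vertex, called a \textit{connector}.
\item For the last pair, delete $b/2$ edges from each of the two matchings. Join the $b$ endpoints in $B_x$ to the $b$ endpoints in $B_y$ by a matching, called the \textit{bundle} of $xy$.
\end{itemize}
The resulting graph $G$ is simple and $d$-regular, and its order $n$ does not depend on $b$. Each vertex of a block has lost at most $4k$ edges inside the block, and has at most $4k$ edges leaving it. Set $w=ud/2+b$.

\begin{claim}\label{c:cuts}
For every $U\subseteq V(G)$ there are $Y\subseteq V(J)$ and $z\ge0$ such that
\[
|\partial_GU|\ge w|\partial_JY|+\frac{dz}{4}\qquad\text{and}\qquad\min\{|U|,n-|U|\}\le z+2d\min\{|Y|,|V(J)\setminus Y|\}.
\]
\end{claim}
\begin{proof}
Let $Y$ be the set of those $x$ for which most of $B_x$ lies in $U$, and let $z_1$ be the number of vertices which are in the minority within their block. Move all these vertices to the other side. This removes at least $(d/2-4k)z_1$ edges from the cut and adds at most $4kz_1$, so the cut shrinks by at least $dz_1/4$.

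Now no block is split, and each edge of $\partial_JY$ contributes exactly $w$ edges to the cut. Let $z_2$ be the number of connectors which are separated from both their blocks. Each of these contributes $d$ further edges. With $z=z_1+z_2$, the first inequality follows. For the second, note that $|U|\le z+(d+1+4u)|Y|\le z+2d|Y|$, and similarly for the complement.
\end{proof}

Let $d/2<|U|\le n/2$. If $Y$ is empty or equal to $V(J)$, then $z>d/2$ and $|\partial_GU|\ge d^2/8$. So for $d\ge d_0$, the value $\lambda(G)$ is at least $w$ times the edge-connectivity of $J$. The claim also shows that if $J$ satisfies \ref{p:global} with constant $c_0$, then $G$ satisfies it with constant $\min\{c_0w/(2d),d/4\}$.

We will take $|V(J)|=\Theta(m)$, so that $n^\theta=n/d=\Theta(m)$. Since $m\ge d^a$, the value $\theta$ is bounded away from zero. By decreasing $\epsilon$, we may assume that $\epsilon\le\min\{\theta,1/2\}$. Let $b$ be the largest even integer not exceeding $(\theta-\epsilon/4)d$, so that $b\ge(\theta-\epsilon/2)d$.

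Let $\eta$ and $p_+$ be as in Section~\ref{s:sufficient}. By Lemma~\ref{l:degrees}, \whp{} $G_{p_+}$ has minimum degree at least $k$. It therefore suffices to show that \whp{} $G_{p_+}$ is not $k$-connected. Each bundle is entirely absent from $G_{p_+}$ with probability $n^{-(1+\eta)b/d}\ge n^{-\theta+\epsilon/8}$, independently of the others. So, among any $\Theta(m)$ given bundles, \whp{} at least two are absent.

For $G_1$, let $J$ be a cycle of length $m$, and let $u=\lfloor(k-1)/2\rfloor$. Then $\lambda(G_1)\ge2w\ge(u+2\theta-\epsilon)d$. \textbf{Whp} the bundles of two edges of $J$ are absent, and deleting the $2u\le k-1$ connectors of these edges disconnects the random subgraph.

For $G_2$, take a cubic expander on $m$ or $m+1$ vertices, and obtain $J$ by attaching a pendant edge to each of its vertices. Then $J$ satisfies \ref{p:global} with an absolute constant. Let $u=k-1$. Then $\lambda(G_2)\ge w\ge(\frac{k-1}{2}+\theta-\epsilon)d$, and $G_2$ satisfies \ref{p:global} because $w\ge\theta d/2$. \textbf{Whp} the bundle of some pendant edge is absent, and deleting its $k-1$ connectors disconnects the random subgraph.
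\end{proof}

In the remaining range $d=n^{1-o(1)}$, the constant in Theorem~\ref{th:general} is $\frac{k-1}{2}+o(1)$, and it is again optimal. Indeed, let $J$ be a path, and take $u=k-1$ and $b=0$. Then $\lambda(G)\ge(k-1)d/2$, while $G$ itself is not $k$-connected.

\section{Discussion}\label{s:discussion}
For every constant $k$, we found the smallest value of $\lambda(G)/d$, up to an additive $\epsilon$, which forces the hitting times of minimum degree $k$ and of $k$-connectedness to coincide in a $d$-regular graph. There are two obstructions. A single clique may be attached to the rest of the graph through $k-1$ vertices and a thin bundle. Alternatively, a long cycle of cliques may break in two places, each of which uses $\lfloor(k-1)/2\rfloor$ vertices. Theorem~\ref{th:expander} shows that a mild global expansion eliminates the second obstruction.

Our proof loses factors of $n^{\Theta(\eta)}$, and so it says nothing about the boundary case.

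\begin{question}
Let $G$ be a $d$-regular graph with $d\ge d_0(k)$ and $\lambda(G)>(\lceil k/2\rceil+1)d$. Is it true that \whp{} $\tau_k=\tau_{kc}$?
\end{question}

Diskin and Geisler~\cite{DG24} also ask about graphs of large minimum degree and unrestricted maximum degree, which we have not treated. For $k\ge2$, the edge-expansion alone cannot suffice there: joining a new vertex to all the vertices of a disconnected graph gives a graph which satisfies \ref{p:global} with $c=1$ but is not $2$-connected. It would be interesting to find the analogue of Theorem~\ref{th:general} for irregular graphs, and for $k$ growing with $n$.

\end{document}
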